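\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3.5cm]{geometry}

\allowdisplaybreaks[2]

\newcommand{\SF}{\mathcal{F}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\IP}[2]{\left<#1,#2\right>}
\newcommand{\vn}[1]{\lVert#1\rVert}
\newcommand{\Ko}{K_{\mathrm{osc}}}
\newcommand{\Rav}{\overline{R}}
\newcommand{\uav}{\overline{u}}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{QN}{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{Convergence of the $L^2$ curvature flow on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53E40, 58J35}

\begin{abstract}
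We consider the gradient flow of $\int|\Rm|^2$ on a closed surface, and prove
that the area-normalised flow takes every smooth initial metric exponentially
fast to one of constant curvature. This settles a problem of Streets, who
obtained convergence below an explicit energy threshold. The main step is a
Poincar\'e-type inequality for the oscillation of curvature with a universal
constant, which yields a new monotone quantity for the flow.
\end{abstract}
\maketitle

\section{Introduction}

Closed surfaces are the first testing ground for any intrinsic curvature flow.
Each conformal class contains a metric of constant curvature, and one asks
whether the flow finds it. For the two classical flows the answer is always
yes. This was shown for the Ricci flow by Hamilton \cite{H88} and Chow
\cite{Chow}, and for the fourth-order Calabi flow by Chru\'sciel \cite{Chr},
with later proofs by Chen \cite{Chen01} and Struwe \cite{Struwe}. Both flows
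decrease the Liouville energy, which gives a route to compactness that needs no
maximum principle.

A third natural flow is the \emph{$L^2$ curvature flow}, the steepest descent
for
\[
\SF(g)=\int_M|\Rm|^2\,dA
\]
among all Riemannian metrics. It is the Riemannian counterpart of the
Yang--Mills flow, and is of fourth order. Its theory has been developed chiefly
by Streets \cite{S08,S11,S12,S13}; see also Bour \cite{Bour}, and Lai
\cite{Lai} for a recent application to four-manifolds.

On a closed surface, Streets \cite[Theorems 1 and 2]{S11} proved that the flow
exists for all time, and that the area-normalised flow converges to constant
curvature provided
\begin{equation}
\label{EQthreshold}
A(g_0)\,\SF(g_0)<16\pi^2\big(|\chi(M)|+1\big)^2\,,
\end{equation}
where $A$ denotes area. In \cite[Section 4]{S11} he records the expectation
that convergence holds for arbitrary initial data. He also identifies the
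missing ingredient: a monotone quantity which, as for the Calabi flow, singles
out constant curvature. We know of no improvement on \eqref{EQthreshold} in the
literature. Theorem \ref{TMmono} below supplies such a quantity, and Theorem
\ref{TMmain} removes \eqref{EQthreshold} altogether.

The threshold has a geometric origin. Metrics with bounded area and energy may
split along thin necks \cite{Chen98}, and the pieces may all be critical:
hyperbolic surfaces with cusps, and the one-cusped `teardrops' of Chen
\cite{Chen99}. Condition \eqref{EQthreshold} leaves too little energy for these
configurations. For larger data, the decrease of $\SF$ does not by itself
prevent the flow from approaching one of them as $t\to\infty$.

Our approach comes from the work of G.~Wheeler and V.-M.~Wheeler \cite{WW} on
the free elastic flow of curves between parallel lines. The energy
$\int k^2ds$, like $\SF$, is lowered by dilation and gives no compactness. They
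pair it with a functional of lower order, the length, which satisfies
\[
L'=-\vn{k_s}_2^2+\tfrac12\vn{k}_4^4\,.
\]
A Poincar\'e inequality for the curvature then does two jobs
\cite[Section 3]{WW}. It bounds the lower-order functional, and it forces the
oscillation of curvature to vanish in the limit. On a surface we use the
Liouville energy $\SL$ in place of length. On a torus, for example, we will
find
\[
\SL'=-\vn{\nabla R}_2^2+\tfrac14\int_MR^3\,dA\,,
\]
where $R$ is the scalar curvature. In \cite{WW} the last term is absorbed using
a smallness hypothesis. Two observations allow us to do without one. First, the
cubic term can be traded for the trace of the velocity at the cost of only half
of the gradient term. Second, the curvature satisfies a Poincar\'e inequality
with a \emph{universal} constant, however thin the necks of the surface, up to
an error controlled by the velocity (Proposition \ref{PNkey}).

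We now fix notation. Throughout, $M$ is a closed connected surface, orientable
or not, and metrics are smooth. The scalar curvature $R$ is twice the Gauss
curvature, so that $\SF=\int_MR^2\,dA$. With the normalisation of \cite{S11},
the free and the area-normalised flows are
\begin{align}
\partial_tg&=(\Delta R)g-\nabla^2R+\tfrac14R^2g\,,
\label{FL}\tag{FL}\\
\partial_tg&=(\Delta R)g-\nabla^2R+\tfrac14\big(R^2-\SF/A\big)g\,.
\label{NL}\tag{NL}
\end{align}
They differ by a rescaling of space and time. From their existence theory we
need only the following.

\begin{thm}[Local existence, \cite{S08}]
\label{TMste}
For each metric $g_0$ on $M$, each of \eqref{FL} and \eqref{NL} has a unique
smooth solution with $g(0)=g_0$ on a maximal interval $[0,T)$,
$0<T\le\infty$.
\end{thm}

\subsection{The normalised flow}

The flow \eqref{NL} preserves area, and by scaling we take $A=1$. We use the
following quantities.
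\begin{itemize}
\item The mean, the quadratic mean and the oscillation of curvature (or Calabi
energy) are
\[
\Rav=4\pi\chi(M)\,,\qquad \mu=\vn{R}_2\,,\qquad
\Ko=\vn{R-\Rav}_2^2=\mu^2-\Rav^2\,.
\]
\item By uniformisation $g=e^ug_*$, where $g_*$ has unit area and constant
scalar curvature $\Rav$. The Liouville energy is
\[
\SL(g)=\int_M\Big(\tfrac12|\nabla u|_*^2+\Rav u\Big)\,dA_*\,.
\]
It is non-negative and invariant under diffeomorphisms (see Lemma
\ref{LMconf}).
\end{itemize}

\begin{thm}
\label{TMmono}
Let $g(t)$, $t\in[0,T)$, be a unit-area solution of \eqref{NL}, and set
$\SM=\SL+1200\,\vn{R}_2$. Then for $0\le t_1\le t_2<T$,
\[
\SM(t_2)+\frac14\int_{t_1}^{t_2}\vn{\nabla R}_2^2\,dt\le\SM(t_1)\,.
\]
\end{thm}

For the convergence result, let $g_*$ be a unit-area metric of constant
curvature conformal to $g_0$. Let $\lambda$ be the least eigenvalue of
$-\Delta_*$ exceeding $\max\{0,\Rav\}$, and put
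\[
\sigma=\big(\lambda-\Rav\big)\big(\lambda-\tfrac12\Rav\big)>0\,.
\]

\begin{thm}
\label{TMmain}
Let $g_0$ be any unit-area metric on $M$. The solution of \eqref{NL} with
$g(0)=g_0$ is global, and converges to a constant curvature metric $g_\infty$
isometric to $g_*$. For all $m\ge0$ and $a\in(0,\sigma)$,
\[
\Ko(t)\le Ce^{-2\sigma t}\qquad\text{and}\qquad
\vn{g(t)-g_\infty}_{C^m(g_0)}\le C_{m,a}\,e^{-at}\,,
\]
with constants depending on $g_0$.
\end{thm}

\begin{rmk}
The metrics converge as tensors on $M$, without correction by diffeomorphisms.
The rate $\sigma$ depends only on the conformal class of $g_0$. It is the
slowest rate of decay for the linearised equation
$u_t=-(\Delta_*+\frac12\Rav)(\Delta_*+\Rav)u$.
\end{rmk}

\begin{rmk}
As in \cite{WW}, reflection connects the result with a boundary value problem.
Suppose $g_0$ is a metric on a compact connected surface with boundary whose
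double is smooth. By uniqueness the flow on the double keeps its reflection
symmetry. It therefore restricts to a flow with geodesic boundary and
$\partial_\nu R=0$, and this flow converges to constant curvature.
\end{rmk}

We have not tried to optimise the constant in Theorem \ref{TMmono}, and we do
not know the answer to the following.

\begin{QN}
Is the Liouville energy itself non-increasing along \eqref{NL}?
\end{QN}

\subsection{The free flow}

Along \eqref{FL} the area of any non-flat metric increases. It turns out that
topology alone decides whether this growth is bounded. When $\chi(M)=0$ we
obtain convergence with no constraint and no rescaling. This is an intrinsic
analogue, for data of any size, of the theorem of \cite{WW} on the free elastic
flow.

\begin{cor}
\label{CYfree}
Let $\hat g(t)$ be any maximal solution of \eqref{FL}, with area $A(t)$. Then
$T=\infty$, the metrics $\hat g(t)/A(t)$ converge smoothly to a metric of
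constant curvature, and
\[
\lim_{t\to\infty}\frac{A^2(t)}{t}=8\pi^2\chi(M)^2\,.
\]
If $\chi(M)=0$, then $\hat g(t)$ itself converges smoothly and exponentially
fast to a flat metric.
\end{cor}

\section{Evolution equations and classical inequalities}

The norms $\vn{\cdot}_p$ and the area $|E|$ of a set $E$ refer to the metric
under discussion. Starred objects and the Sobolev space $H^2$ refer to $g_*$.
Set
\[
P=\Delta R+\tfrac12(R^2-\mu^2)\,,\qquad
B=\nabla^2R-\tfrac12(\Delta R)g\,,\qquad
D=\vn{P}_2^2+2\vn{B}_2^2\,.
\]
If the area is not one, $\Rav$ and $\mu^2$ stand for the averages of $R$ and
$R^2$. In all cases $\int_MP\,dA=0$.

The dissipation identity and the conformal gauge in the next two lemmas are
from \cite{S11}.

\begin{lem}
\label{LMdiss}
The flow \eqref{NL} preserves area. Along a unit-area solution,
\[
\frac{d}{dt}\mu^2=\frac{d}{dt}\Ko=-D\,.
\]
\end{lem}
\begin{proof}
The velocity is $h=\frac12Pg-B$. Since $\tr h=P$ has integral zero, area is
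preserved. The variation formulae
\[
\partial_tR=-\Delta\tr h+\dv\dv h-\tfrac12R\tr h\,,\qquad
\partial_t\,dA=\tfrac12\tr h\,dA
\]
give
\[
\SF'=-2\int_M\IP{(\Delta R)g-\nabla^2R+\tfrac14R^2g}{h}dA
=-2\int_M\IP{h+\tfrac14\mu^2g}{h}dA=-2\vn{h}_2^2\,.
\]
Finally, $2|h|^2=P^2+2|B|^2$ because $B$ is trace-free.
\end{proof}

We collect the facts about conformal metrics that we will use. On the sphere,
let $x_1,x_2,x_3$ be the coordinate functions of the round metric $g_*$, and
call $u$ \emph{balanced} if $\int x_ie^u\,dA_*=0$ for each $i$. We write
$\uav=\int_Mu\,dA_*$.

\begin{lem}[see \cite{Aubin,KW,Onofri,OPS}]
\label{LMconf}
Let $g_*$ have unit area and constant curvature.
\begin{enumerate}
\item[(i)] (Trudinger) For all smooth $u$,
$\log\int e^{u-\uav}dA_*\le C\big(1+\int|\nabla u|_*^2\,dA_*\big)$.
\item[(ii)] If $g=e^ug_*$ has unit area, then $\SL(g)\ge0$, and $\SL(g)$ does
not depend on the choice of $g_*$ in the conformal class.
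\item[(iii)] (Aubin) On the sphere, every conformal metric has a M\"obius
pullback with balanced conformal factor. For $\varepsilon>0$ and balanced $u$,
\[
\log\int e^{u-\uav}dA_*\le
\Big(\frac1{32\pi}+\varepsilon\Big)\int|\nabla u|_*^2\,dA_*+C_\varepsilon\,.
\]
\item[(iv)] If $e^ug_*$ has unit area and constant curvature, with $u$ balanced
in the case of the sphere, then $u=0$.
\item[(v)] (Kazdan--Warner) On the sphere, the curvature $R$ of $e^ug_*$
satisfies $\int\IP{\nabla x_i}{\nabla R}_*e^u\,dA_*=0$.
\end{enumerate}
\end{lem}

For $\chi(M)\le0$ the inequality in (ii) follows from Jensen's inequality
$\uav\le0$, and on the sphere it is Onofri's inequality. For the projective
plane one lifts to the sphere and rescales to unit area. The lift of $u$ is
even, hence balanced, and $\SL$ is doubled.

\begin{lem}
\label{LMgauge}
Let $g(t)$ be a unit-area solution of \eqref{NL}. Let $\varphi_t$ be the flow
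of $\frac12\nabla R$ with $\varphi_0=\mathrm{id}$, and put
$\tilde g=\varphi_t^*g$. Then
\begin{equation}
\label{EQconf}
\partial_t\tilde g=f\tilde g\,,\qquad
f=\Delta R+\tfrac14(R^2-\mu^2)=\tfrac12(\Delta R+P)\,,
\end{equation}
with $f$ computed in $\tilde g$. Moreover,
\begin{equation}
\label{EQliou}
\frac{d}{dt}\SL(g(t))=-\frac12\vn{\nabla R}_2^2+\frac12\int_M(R-\Rav)P\,dA\,.
\end{equation}
\end{lem}
\begin{proof}
The Lie derivative of $g$ along $\frac12\nabla R$ is $\nabla^2R$, which gives
\eqref{EQconf}. Hence $\tilde g=e^ug_*$ with $g_*$ fixed and $u_t=f$. Using
\begin{equation}
\label{EQgauss}
-\Delta_*u+\Rav=Re^u
\end{equation}
and $\SL(g)=\SL(\tilde g)$, we obtain
\[
\SL'=\int_M(-\Delta_*u+\Rav)u_t\,dA_*=\frac12\int_MR(\Delta R+P)\,dA\,.
\]
Integrating by parts and recalling that $P$ has integral zero, we arrive at
\eqref{EQliou}.
\end{proof}

\begin{lem}
\label{LMevo}
Along a unit-area solution of \eqref{NL}, for each $m\ge1$,
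\begin{align*}
\frac{d}{dt}\vn{\nabla^mR}_2^2+2\vn{\nabla^{m+2}R}_2^2
&\le C_m\mu^2\vn{\nabla^mR}_2^2
+C_m\sum_{i+j=m+2}\int_M|\nabla^iR||\nabla^jR||\nabla^mR|\,dA\\
&\quad+C_m\sum_{i+j+l=m}\int_M|\nabla^iR||\nabla^jR||\nabla^lR||\nabla^mR|\,dA\,.
\end{align*}
\end{lem}
\begin{proof}
The statement is invariant under diffeomorphisms, so we work with $\tilde g$.
By \eqref{EQconf} and \eqref{EQgauss},
\[
\partial_tR=-\Delta f-Rf
=-\Delta^2R-\tfrac32R\Delta R-\tfrac12|\nabla R|^2-\tfrac14R^3+\tfrac14\mu^2R\,.
\]
Let $*$ denote a linear combination of contractions. The variation of the
connection is linear in $\nabla f$, and each commutation of covariant
derivatives is linear in $R$. Therefore
\begin{align*}
\partial_t\nabla^mR&=\nabla^m\partial_tR+\sum_{j=1}^{m-1}\nabla^jf*\nabla^{m-j}R\,,\\
\nabla^m\Delta^2R&=\nabla^p\nabla^q\nabla_q\nabla_p(\nabla^mR)
+\sum_{i+j=m+2}\nabla^iR*\nabla^jR\,,
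\end{align*}
where $p,q$ are contracted indices. Pair with $2\nabla^mR$ and integrate the
leading term by parts twice. The variations of the inverse metric and of $dA$
contribute a multiple of $\int f|\nabla^mR|^2dA$, which is also of the stated
form.
\end{proof}

Integration by parts also gives Hamilton's interpolation inequality
\cite[Section 12]{H82}. For a tensor $S$ and $0\le i\le n$,
\begin{equation}
\label{EQinterp}
\vn{\nabla^iS}_2\le C\vn{S}_2^{1-i/n}\vn{\nabla^nS}_2^{i/n}\,,
\end{equation}
with $C$ independent of the metric.

The next lemma is a simple case of the Heintze--Karcher comparison \cite{HK}.
The use of such comparisons to prove isoperimetric and Poincar\'e inequalities
goes back to Gromov and to Buser; see \cite{Buser}. What matters here is that
curvature is restricted only inside the region.

\begin{lem}
\label{LMhk}
Let $\Omega\subset M$ be an open set with smooth non-empty boundary, and let
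$k$ be the geodesic curvature of $\partial\Omega$. If $R\ge\frac13$ on
$\Omega$, then
\[
|\Omega|\le\int_{\partial\Omega}\big(\sqrt6+12|k|\big)\,ds\,.
\]
\end{lem}
\begin{proof}
Let $\nu$ be the inward unit normal. For $x\in\partial\Omega$, let $c(x)$ be
the largest $r$ such that $\exp_x(r\nu)$ is at distance $r$ from
$\partial\Omega$. The points $\exp_x(r\nu)$ with $0<r\le c(x)$ lie in $\Omega$
and cover it. Hence
\[
|\Omega|\le\int_{\partial\Omega}\int_0^{c(x)}J\,dr\,ds\,,
\]
where $J''+\frac12RJ=0$, $J(0)=1$, $|J'(0)|=|k|$, and $J>0$ on $[0,c(x))$. On
this interval $J''+\frac16J\le0$. Variation of constants gives
\[
J(r)\le\cos\big(r/\sqrt6\big)+\sqrt6\,|k|\sin\big(r/\sqrt6\big)
\qquad\text{for }0\le r\le\min\{c(x),\pi\sqrt6\}\,.
\]
The right side is negative at $r=\pi\sqrt6$, so $c(x)<\pi\sqrt6$. Integrating,
we find $\int_0^{c(x)}J\,dr\le\sqrt6+12|k|$.
\end{proof}

We end the section with a standard criterion for convergence.

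\begin{lem}
\label{LMconv}
Let $g(t)$, $t\in[0,T)$, be a smooth family of metrics, and let $a>0$. Suppose
that $\vn{\nabla^m\partial_tg}_\infty\le C_me^{-at}$ for all $m\ge0$. Then
$g(t)$ converges smoothly to a metric $g_T$ as $t\to T$, and
$\vn{g(t)-g_T}_{C^m(g_0)}\le C_m'e^{-at}$. Furthermore, a tensor $S(t)$ whose
$g(t)$-covariant derivatives of all orders $m\ge0$ are $O(e^{-at})$ is
$O(e^{-at})$ in every $C^m(g_0)$.
\end{lem}
\begin{proof}
The case $m=0$ of the hypothesis shows that the metrics are uniformly
equivalent to $g_0=g(0)$. Let $\hat\nabla$ be the connection of $g_0$, and put
$\Gamma=\nabla-\hat\nabla$. For any tensor $S$, $\hat\nabla^mS$ is linear in
$S,\dots,\nabla^mS$, with coefficients polynomial in $\hat\nabla^j\Gamma$,
$j<m$. Take $S=\partial_t\Gamma=g^{-1}*\nabla\partial_tg$. If
$\hat\nabla^j\Gamma$ is bounded for $j<m$, then
$\partial_t\hat\nabla^m\Gamma=O(e^{-at})$, and so $\hat\nabla^m\Gamma$ is
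bounded. By induction all $\hat\nabla^m\Gamma$ are bounded, which proves the
last claim. To finish, apply that claim to $\partial_tg$ and integrate in time.
\end{proof}

\section{The oscillation of curvature and global analysis}

We begin with the Poincar\'e-type inequality on which the paper rests. It
concerns a single metric, and assumes nothing about its diameter, isoperimetric
constant or energy.

\begin{prop}
\label{PNkey}
Every non-flat unit-area metric on $M$ satisfies
\begin{equation}
\label{EQkey}
\mu\,\Ko\le48^2\Big(\vn{\nabla R}_2^2+\frac{D}{\mu}\Big)\,.
\end{equation}
\end{prop}
\begin{proof}
Replace $g$ by $\mu g$. This multiplies $\vn{R-\Rav}_2^2$, $\vn{\nabla R}_2^2$
and $D$ by $\mu^{-1}$, $\mu^{-2}$ and $\mu^{-3}$ respectively, and makes the
average of $R^2$ equal to one. For the new metric
\begin{equation}
\label{EQP}
P=\Delta R+\tfrac12(R^2-1)\,,
\end{equation}
and we must show that
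\[
\vn{R-\Rav}_2\le48\sqrt Q\,,\qquad\text{where}\quad
Q=\int_M\big(|\nabla R|^2+P^2+2|B|^2\big)\,dA\,.
\]

{\bf Step 1: the curvature is close to $\pm1$.}
The function $\eta=|R|-1$ is Lipschitz, with $|\nabla\eta|\le|\nabla R|$, and
$\eta(R^2-1)=\eta^2(|R|+1)\ge\eta^2$. Testing \eqref{EQP} with $\eta$ gives
\[
\frac12\vn{\eta}_2^2\le\int_M\big(\eta P+\IP{\nabla\eta}{\nabla R}\big)\,dA
\le\frac14\vn{\eta}_2^2+\vn{P}_2^2+\vn{\nabla R}_2^2\,.
\]
Since $\eta^2\ge\frac19$ where $|R|<\frac23$, we conclude that
\begin{equation}
\label{EQstep1}
\vn{\eta}_2^2\le4Q\qquad\text{and}\qquad\big|\{|R|<\tfrac23\}\big|\le36Q\,.
\end{equation}
It remains to show that the values $+1$ and $-1$ cannot both be taken,
approximately, on sets of large area.

{\bf Step 2: the case $\min R\ge\frac13$.}
The Gauss curvature is then at least $\frac16$. By Lichnerowicz's theorem the
first non-zero eigenvalue of $-\Delta$ is at least $\frac13$. Thus
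$\vn{R-\Rav}_2^2\le3Q$, and we are done.

{\bf Step 3: the case $\min R<\frac13$.}
We claim that
\begin{equation}
\label{EQstep3}
\big|\{R\ge\tfrac23\}\big|\le486Q\,.
\end{equation}
We may assume that this set is non-empty. Let $b\in(\frac13,\frac23)$ be a
regular value of $R$. As $M$ is connected, the boundary $\{R=b\}$ of $\{R>b\}$
is non-empty, and Lemma \ref{LMhk} yields
\[
\big|\{R\ge\tfrac23\}\big|\le\int_{\{R=b\}}\big(\sqrt6+12|k|\big)\,ds\,.
\]
Let $\tau$ be a unit tangent to this level set. Using $\tr B=0$, and then
\eqref{EQP} with $|R^2-1|\le1$, we have
\[
|k|\,|\nabla R|=|\nabla^2R(\tau,\tau)|
\le\frac{|B|}{\sqrt2}+\frac{|\Delta R|}2
\le\frac{|B|}{\sqrt2}+\frac{|P|}2+\frac14\,.
\]
By Sard's theorem almost every $b$ is regular. Integrate over
$b\in(\frac13,\frac23)$, and set $Z=\{\frac13<R<\frac23\}$. The coarea formula
and the Cauchy--Schwarz inequality give
\begin{align*}
\frac13\big|\{R\ge\tfrac23\}\big|
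&\le\int_Z\Big(\sqrt6\,|\nabla R|+6\sqrt2\,|B|+6|P|+3\Big)\,dA\\
&\le\sqrt{78\,|Z|\,Q}+3|Z|\,.
\end{align*}
By \eqref{EQstep1} we have $|Z|\le36Q$, so the right side is at most
$54Q+108Q$. This proves \eqref{EQstep3}.

Together, \eqref{EQstep1} and \eqref{EQstep3} give $|\{R>0\}|\le522Q$. Now
$R+1=-\eta$ where $R\le0$, and $R+1=\eta+2$ where $R>0$. Since the mean is the
best constant approximation in $L^2$,
\[
\vn{R-\Rav}_2\le\vn{R+1}_2\le\vn{\eta}_2+2\big|\{R>0\}\big|^{\frac12}
\le\big(2+2\sqrt{522}\big)\sqrt Q\le48\sqrt Q\,.\qedhere
\]
\end{proof}

The error term $D/\mu$ in \eqref{EQkey} is an exact time derivative along the
flow, and this produces the monotone quantity.

\begin{proof}[Proof of Theorem \ref{TMmono}]
At a time when $\mu>0$, set $X=\vn{\nabla R}_2$ and $Y=\sqrt{D/\mu}$. Then
$\vn{P}_2\le\sqrt\mu\,Y$, and $\mu'=-\frac12Y^2$ by Lemma \ref{LMdiss}. From
\eqref{EQliou} and Proposition \ref{PNkey},
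\[
\SL'\le-\frac12X^2+\frac12\sqrt{\mu\Ko}\;Y
\le-\frac12X^2+24(X+Y)Y\,.
\]
Since $24XY\le\frac14X^2+576Y^2$, it follows that
\[
\SL'\le-\frac14X^2+600Y^2=-\frac14\vn{\nabla R}_2^2-1200\mu'\,.
\]
If $\mu$ vanishes at some time, then by Lemma \ref{LMdiss} the solution is flat
and stationary from then on. In either case the theorem follows by integration.
\end{proof}

\begin{rmk}
This explains why the flow cannot linger near the degenerate critical
configurations described in the introduction. Where $D$ is small and $\Ko$ is
not, \eqref{EQkey} bounds $\vn{\nabla R}_2$ from below. By \eqref{EQliou} the
non-negative quantity $\SL$ then falls at a definite rate.
\end{rmk}

A bound for $\SM$ gives compactness, by an argument familiar from the Calabi
flow \cite{Chr,Chen01,Struwe}. We also need to compare $\SL$ with $\Ko$.

\begin{lem}
\label{LMcpt}
Let $g=e^ug_*$ have unit area and satisfy $\SL(g)+\mu\le\Lambda$. If $M$ is the
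sphere, assume that $u$ is balanced. Then, with $C=C(g_*,\Lambda)$,
\[
\vn{u}_\infty+\vn{u}_{H^2}\le C\qquad\text{and}\qquad\SL(g)\le C\Ko(g)\,.
\]
\end{lem}
\begin{proof}
Put $I=\int|\nabla u|_*^2\,dA_*$. If $\chi(M)\le0$ then $\Rav\uav\ge0$, and so
$I\le2\Lambda$. On the sphere, Lemma \ref{LMconf}(iii) gives
$\uav\ge-\frac1{24\pi}I-C$. As $\Rav=8\pi$, we obtain $\frac16I\le\Lambda+C$.
The projective plane is treated by lifting. Thus $I\le C$ in every case.

Lemma \ref{LMconf}(i) and $\int e^udA_*=1$ now give $-C\le\uav\le0$. Applied to
$3u$, the same inequality gives $\int e^{3u}dA_*\le C$. By H\"older's
inequality,
\[
\vn{Re^u}_{L^{3/2}(g_*)}
\le\vn{Re^{u/2}}_{L^2(g_*)}\vn{e^{u/2}}_{L^6(g_*)}\le C\mu\,.
\]
Elliptic estimates for \eqref{EQgauss} bound $u$ in $W^{2,3/2}(g_*)$, and hence
in $L^\infty$. Then $Re^u$ is bounded in $L^2(g_*)$, so $u$ is bounded in
$H^2$.

We next claim that
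\begin{equation}
\label{EQgap}
\vn{u}_{H^2}^2\le C\Ko(g)\,.
\end{equation}
If not, there are $u_j$ satisfying the hypotheses with
$\vn{u_j}_{H^2}^2>j\Ko(e^{u_j}g_*)$. Write \eqref{EQgauss} as
\begin{equation}
\label{EQgauss2}
-\Delta_*u_j-\Rav(e^{u_j}-1)=(R_j-\Rav)e^{u_j}\,.
\end{equation}
The right side is $o(\vn{u_j}_{H^2})$ in $L^2(g_*)$. A subsequence of $u_j$
converges weakly in $H^2$ and uniformly. The limit solves \eqref{EQgauss2} with
right side zero, so it is smooth, and it vanishes by Lemma \ref{LMconf}(iv).
Consequently $e^{u_j}-1-u_j$ is also $o(\vn{u_j}_{H^2})$ in $L^2(g_*)$.

Put $v_j=u_j/\vn{u_j}_{H^2}$. By \eqref{EQgauss2},
$(\Delta_*+\Rav)v_j\to0$ in $L^2(g_*)$. The area constraint gives
$\int v_j\,dA_*\to0$, and on the sphere balancing gives
$\int x_iv_j\,dA_*\to0$. The kernel of $\Delta_*+\Rav$ is spanned by the $x_i$
on the sphere, consists of the constants if $\chi(M)=0$, and is otherwise
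trivial. Hence the projection of $v_j$ onto this kernel tends to zero, and the
elliptic estimate yields $\vn{v_j}_{H^2}\to0$. This contradiction proves
\eqref{EQgap}.

Finally, $|\uav|=\int(e^u-1-u)\,dA_*\le C\int u^2\,dA_*$. Therefore
$\SL(g)\le C\vn{u}_{H^2}^2\le C\Ko(g)$.
\end{proof}

From now on $g(t)$, $t\in[0,T)$, is the maximal unit-area solution of
\eqref{NL} starting at $g_0$. Constants may depend on $g_0$, but not on $t$.

\begin{prop}
\label{PNdecay}
There are $C,\delta>0$ such that $\Ko(t)\le Ce^{-2\delta t}$ on $[0,T)$.
Moreover, all smooth tensors $S$ satisfy
\begin{equation}
\label{EQsob}
\vn{S}_4^2\le C\vn{S}_2\big(\vn{S}_2+\vn{\nabla S}_2\big)\,,\qquad
\vn{S}_\infty\le C\big(\vn{S}_4+\vn{\nabla S}_4\big)
\end{equation}
with respect to $g(t)$.
\end{prop}
\begin{proof}
By Lemma \ref{LMgauge} and Lemma \ref{LMconf}(iii), each $g(t)$ is isometric to
a metric $e^ug_*$, with $g_*$ independent of $t$ and with $u$ balanced in the
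case of the sphere. Theorem \ref{TMmono} allows us to apply Lemma \ref{LMcpt}
with $\Lambda=\SM(0)$. Thus $|u|\le C$ and $\SL\le C\Ko$ at all times.

The Poincar\'e, Ladyzhenskaya and Morrey inequalities for functions on
$(M,g_*)$ therefore hold on $(M,g(t))$ with uniform constants. Applying the
last two to $|S|$ and using Kato's inequality gives \eqref{EQsob}. The first
gives $\Ko\le C_0\vn{\nabla R}_2^2$, and so by \eqref{EQliou}
\[
\SL'\le-\frac{\Ko}{2C_0}+\frac12\sqrt{\Ko D}
\le-\frac{\Ko}{4C_0}+\frac{C_0}4D\,.
\]
Set $H=\SL+\frac{C_0}4\Ko$. By Lemma \ref{LMdiss}, $H'\le-\Ko/(4C_0)$. Since
$\frac{C_0}4\Ko\le H\le C\Ko$, both $H$ and $\Ko$ decay exponentially.
\end{proof}

Interpolation passes the decay on to all derivatives. We write $\rho=R-\Rav$.

\begin{lem}
\label{LMhigher}
Suppose that $\Ko(t)\le Ce^{-2bt}$ on $[0,T)$ for some $b>0$. Then for all
$m\ge0$ and $a\in(0,b)$,
\[
\vn{\nabla^m\rho}_\infty\le C_{m,a}\,e^{-at}\,.
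\]
\end{lem}
\begin{proof}
We first show that $\vn{\nabla^mR}_2$ is bounded for each $m\ge1$. Put $n=m+2$
and $N=1+\vn{\nabla^nR}_2$. As $\vn{R}_2\le\mu(0)$, \eqref{EQinterp} and
\eqref{EQsob} give
\[
\vn{\nabla^iR}_2\le CN^{\frac in}\quad(i\le n)\,,\qquad
\vn{\nabla^iR}_4\le CN^{\frac{2i+1}{2n}}\quad(i\le n-1)\,.
\]
In the cubic terms of Lemma \ref{LMevo} we may assume $j\le i$, so that
$j\le n-1$. Each such term is at most
\[
\vn{\nabla^iR}_2\vn{\nabla^jR}_4\vn{\nabla^mR}_4\le CN^{\frac{2m+3}{m+2}}\,.
\]
Estimating all four factors in $L^4$, each quartic term is at most
$CN^{\frac{2m+2}{m+2}}$. Also $\vn{\nabla^mR}_2^2\le CN^{\frac{2m}{m+2}}$. All
three exponents are less than two, so Young's inequality yields
\[
\frac{d}{dt}\vn{\nabla^mR}_2^2+\vn{\nabla^mR}_2^2\le C\,.
\]
The asserted bound follows.

Now apply \eqref{EQinterp} to $\rho$, with any $n>i$. This gives
$\vn{\nabla^i\rho}_2\le Ce^{-b(1-i/n)t}$. Taking $n$ large and using
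\eqref{EQsob} completes the proof.
\end{proof}

We can now prove the main theorem, which we recall in brief.

\begin{thm*}[Theorem \ref{TMmain}]
The solution $g(t)$ is global and converges to a metric isometric to $g_*$. The
convergence has rate $e^{-at}$ in every $C^m$ for every $a<\sigma$, and
$\Ko(t)\le Ce^{-2\sigma t}$.
\end{thm*}
\begin{proof}
{\bf Convergence.}
We have
\begin{equation}
\label{EQrho}
R^2-\mu^2=2\Rav\rho+\rho^2-\Ko\,.
\end{equation}
By Proposition \ref{PNdecay} and Lemma \ref{LMhigher}, both $g(t)$ and the
family $\tilde g(t)$ of Lemma \ref{LMgauge} therefore satisfy the hypothesis of
Lemma \ref{LMconv} with $a=\delta/2$. If $T$ were finite, $g(t)$ would converge
smoothly to a metric as $t\to T$, and Theorem \ref{TMste} would extend the
solution. Hence $T=\infty$. The two families converge exponentially fast to
unit-area metrics $g_\infty$ and $\tilde g_\infty$ of constant curvature.

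By the last claim of Lemma \ref{LMconv}, the vector field $\frac12\nabla R$
decays exponentially in every $C^m(g_0)$. Its flow $\varphi_t$ therefore
converges smoothly to a map $\varphi_\infty$ with
$\varphi_\infty^*g_\infty=\tilde g_\infty$. This is a local isometry between
closed connected surfaces of equal area, and hence an isometry. The metric
$\tilde g_\infty$ is conformal to $g_0$, so it equals $g_*$, up to a M\"obius
transformation in the case of the sphere.

{\bf The rate.}
We may take $g_*=\tilde g_\infty$. Working with $\tilde g=e^ug_*$, we then have
\[
\vn{u}_{C^1(g_*)}+\vn{\rho}_\infty\le C\varepsilon\,,\qquad
\varepsilon=e^{-\delta t/2}\,.
\]
Bochner's formula gives
$2\vn{B}_2^2=\int\big((\Delta\rho)^2-R|\nabla\rho|^2\big)\,dA$, and
\eqref{EQrho} gives $\vn{P-\Delta\rho-\Rav\rho}_2\le C\varepsilon\vn{\rho}_2$.
Since $\Delta=e^{-u}\Delta_*$, it follows that
\[
D\ge q(\rho)-C\varepsilon\vn{\rho}_{H^2}^2\,,
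\]
where
\[
q(\rho)=\int_M\Big((\Delta_*\rho+\Rav\rho)^2+(\Delta_*\rho)^2
-\Rav|\nabla\rho|_*^2\Big)\,dA_*\,.
\]
The form $q$ is diagonal in an eigenbasis of $-\Delta_*$. Its coefficient at
the eigenvalue $\ell$ is $2(\ell-\Rav)(\ell-\frac12\Rav)$. For $\ell\ge\lambda$
this is at least $2\sigma$, and at least $c(1+\ell^2)$ for some $c>0$.

Write $\rho=\rho_0+\rho_1$, where $\rho_0$ is the projection onto the
eigenspaces with $\ell<\lambda$. These are spanned by the constants and, on the
sphere, the $x_i$. We have $\int\rho e^u\,dA_*=0$. On the sphere, integrating
by parts in Lemma \ref{LMconf}(v) also gives
\[
\int_M\rho\,e^u\big(\Rav x_i-\IP{\nabla x_i}{\nabla u}_*\big)\,dA_*=0\,.
\]
Hence $\vn{\rho_0}_{H^2}\le C\varepsilon\vn{\rho}_2$. For large $t$ this
implies $\vn{\rho}_{H^2}^2\le Cq(\rho_1)$, and then
\[
D\ge(1-C\varepsilon)\,q(\rho_1)\ge(2\sigma-C\varepsilon)\Ko\,.
\]
As $\Ko'=-D$ and $\varepsilon$ is integrable in time, we conclude that
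$\Ko\le Ce^{-2\sigma t}$. Lemma \ref{LMhigher} with $b=\sigma$, followed by
Lemma \ref{LMconv}, gives the stated rate for $g(t)$.
\end{proof}

It remains to undo the normalisation.

\begin{proof}[Proof of Corollary \ref{CYfree}]
Let $A_0$ be the initial area, and let $g(\theta)$, $\theta\in[0,\infty)$,
solve \eqref{NL} with initial metric $\hat g(0)/A_0$. Define
\[
A(\theta)=A_0\exp\Big(\frac14\int_0^\theta\mu^2\Big)\,,\qquad
t(\theta)=\int_0^\theta A^2\ge A_0^2\,\theta\,.
\]
The right side of \eqref{FL} is homogeneous of degree $-1$ in the metric. It
follows that $A(\theta)g(\theta)$ solves \eqref{FL} in the time variable
$t\in[0,\infty)$, and by uniqueness it equals $\hat g(t)$. Theorem
\ref{TMmain} gives the convergence of $\hat g/A$, and
\[
\frac{d}{dt}A^2=\frac12\mu^2\longrightarrow\frac12\Rav^2=8\pi^2\chi(M)^2\,.
\]
If $\chi(M)=0$, then $\mu^2=\Ko$ decays exponentially in $\theta$. So $A$
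converges exponentially in $\theta$ to a finite limit $A_\infty$, and
$\theta\ge t/A_\infty^2$. Thus $\hat g(t)$ converges exponentially in $t$ to
the flat metric $A_\infty g_\infty$.
\end{proof}

\end{document}
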